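# Cannon–Thurston maps for Morse boundaries of right-angled Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every automorphism $\varphi$ of every right-angled Artin group $H$, when there is a continuous equivariant map of Morse boundaries $\partial_*H\to\partial_*(H\rtimes_\varphi\mathbb Z)$. This answers a question of Charney, Cordes, Goldsborough, Sisto and Zbinden. For one-ended $H$ we treat all finitely generated extensions. We also show that the existence example given by those authors is incorrect, and we replace it with infinitely many valid ones.

## 1. Introduction

### Previous results

Mitra [Mi] proved that a hyperbolic normal subgroup of a hyperbolic group has a Cannon–Thurston map. Mj and Pal [MP] proved an analogue for Bowditch boundaries. For Morse boundaries, non-existence results for hyperbolic normal subgroups appear in [BCGGS, CRSZ].

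For non-hyperbolic normal subgroups, the only results I know are in [CCGSZ]. That paper gives a sufficient condition for non-existence. It applies the condition to free products of a free group with $\mathbb Z^2$, in examples where every Morse element of the subgroup stays Morse. It also asserts existence for one automorphism of one right-angled Artin group (RAAG). It asks which automorphisms of RAAGs admit a continuous equivariant map (Question 1.3), and how three possible definitions of a Cannon–Thurston map are related (Question 1.7).

A related result is Genevois's characterisation of the acylindrically hyperbolic mapping tori of RAAGs [Ge]. This provides some Morse directions in the mapping torus, whereas a Cannon–Thurston map requires control of all Morse directions of the fibre.

### New results

If $H\lhd G$, then $G$ acts on $\partial_*H$ by conjugation, extending the action of $H$. The first theorem answers Question 1.3.

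**Theorem A.** *Let $H$ be any RAAG, $\varphi\in\operatorname{Aut}(H)$ and $G=H\rtimes_\varphi\mathbb Z$. There is a continuous $H$-equivariant map $\partial_*H\to\partial_*G$ if and only if*

$(\ast)$ *every nontrivial element of $G$ that fixes a point of $\partial_*H$ is Morse in $G$.*

For connected graphs the criterion simplifies, and the quotient can be arbitrary.

**Theorem B.** *Let $H=A_\Gamma$, with $\Gamma$ connected and not a single vertex. Let $H$ be normal in a finitely generated group $G$. The following are equivalent.*

1. *There is a continuous $H$-equivariant map $\partial_*H\to\partial_*G$.*
2. *Every Morse element of $H$ is Morse in $G$.*
3. *Every Morse element of $H$ has virtually cyclic centraliser in $G$.*
4. *For each gauge $M$, the $M$-Morse geodesics of $H$ are Morse quasi-geodesics of $G$, with uniform constants and gauge.*

*The map is then injective. If $G=H\rtimes_\varphi\mathbb Z$, condition (3) says that no nonzero power of $\varphi$ fixes the conjugacy class of a Morse element.*

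Call $f:\partial_*H\to\partial_*G$ a *Cannon–Thurston (CT) map* if $h_n\to\xi$ in $H$ implies $h_n\to f(\xi)$ in $G$. The next theorem answers Question 1.7, using the direct limit topology of §2.

**Theorem C.** *For arbitrary finitely generated groups $H\le G$, the following are equivalent.*

1. *There is a continuous $H$-equivariant map $\partial_*H\to\partial_*G$.*
2. *There is a CT map.*
3. *The inclusion extends continuously to $H\cup\partial_*H\to G\cup\partial_*G$.*

*Unless $H$ is virtually cyclic, every map as in (1) is the CT map.*

**Corollary D.**

1. *If $\Gamma$ is the path of length 3, then $A_\Gamma$ has no continuous equivariant boundary map to any finitely generated group in which it is normal of infinite index. In particular, [CCGSZ, Theorem 1.2] is false.*
2. *Infinitely many one-ended RAAGs with nonempty Morse boundary have an injective CT map to a mapping torus in which they are exponentially distorted.*
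3. *There is a non-hyperbolic RAAG with a non-injective CT map to a mapping torus.*

## 2. Morse boundaries and Theorem C

Choose word metrics with $d_G\le d_H$ on $H$. The words "bounded" and "near", and the symbol $\approx$, refer to bounds independent of the points under discussion.

A family of pairs of points is *uniformly Morse* if the geodesics joining them have a common Morse gauge. A set $S$ is *weakly Morse* if the pairs $(1,s)$, $s\in S$, are uniformly Morse. We use the following standard facts [Co, CH, CD].

- Uniform Morseness passes to subsegments, to bounded perturbations, and from a group to an undistorted subgroup. If two sides of a possibly ideal triangle are uniformly Morse, so is the third, and the triangle is uniformly slim.
- The set $G^{(M)}$ of endpoints of $M$-Morse geodesics from $1$ is Gromov hyperbolic, and $G^{(M)}\cup\partial G^{(M)}$ is compact and metrisable. The Morse boundary is the direct limit of the strata $\partial G^{(M)}$. Each compact subset of it lies in a stratum.

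We write $g_n\to\xi$ for convergence in some $G^{(M)}\cup\partial G^{(M)}$, and give $G\cup\partial_*G$ the direct limit topology of these spaces. Two sequences converging to the boundary have the same limit exactly when the geodesics joining corresponding terms leave every ball.

**Lemma 2.1.** *A CT map exists if and only if both of the following hold.*

- **(CT1)** *Weakly Morse subsets of $H$ are weakly Morse in $G$.*
- **(CT2)** *If $x_n,y_n\in H$ have the same limit in $\partial_*H$, then $[x_n,y_n]_G$ leaves every ball.*

*The CT map extends the inclusion continuously and is equivariant under the normaliser of $H$.*

*Proof.* Given (CT1) and (CT2), define $f$ by taking limits. Conversely, a set that is not weakly Morse contains a sequence with no weakly Morse subsequence. Together with compactness in $H$, this shows that a CT map forces (CT1). Condition (CT2) is then immediate.

A diagonal argument gives continuity on each $H^{(M)}\cup\partial H^{(M)}$, hence on the direct limit. Finally, if $g$ normalises $H$ and $h_n\to\xi$, then $gh_ng^{-1}$ tends to $g\xi$ in $H$ and to $gf(\xi)$ in $G$. ∎

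**Lemma 2.2.** *In the stabiliser of a point of $\partial_*G$, finitely generated subgroups are virtually cyclic and infinite-order elements are Morse in $G$.*

*Proof.* Represent the point by a ray $\gamma$ from $1$. For $g$ in the stabiliser, the rays $g\gamma$ and $\gamma$ are asymptotic with the same gauge. Hence the stabiliser is weakly Morse. Moreover, for a uniform $\delta$ and all large $n$, the point $g\gamma(n)$ lies within $\delta$ of $\gamma[n-|g|-\delta,n+|g|+\delta]$.

Since $G$ acts freely, the stabiliser has $O(r)$ elements of length at most $r$. Its finitely generated subgroups therefore have at most linear growth, and its cyclic subgroups are undistorted. Both claims follow. ∎

*Proof of Theorem C.* Lemma 2.1 gives (2)⇒(1) and (2)⇒(3).

A sequence in $G$ with no weakly Morse subsequence is a closed set in the direct limit. So is a sequence that converges in a stratum, together with its limit. Thus convergence to a boundary point in the direct limit implies convergence in a stratum, which gives (3)⇒(2).

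Let $f$ be as in (1). We may assume that there is a point $a\in\partial_*H$. If $H$ is virtually cyclic, its infinite-order elements fix $f(a)$. They are Morse in $G$ by Lemma 2.2, and (2) follows. Otherwise Lemma 2.2 shows that $f$ has infinite image.

We obtain (CT1) as in [CCGSZ, Proposition 3.6]. If $S\subset H$ is weakly Morse, then $Sa$ lies in a compact set, so $Sf(a)$ lies in a stratum. The triangles $(1,s,sf(a))$ show that $S$ is weakly Morse in $G$.

In any group, if $g_n\to\eta$ and $g_n^{-1}\to\eta^-$, then $g_n\zeta\to\eta$ for every $\zeta\ne\eta^-$. This follows from the Gromov product estimate $(g_n\cdot g_n\zeta)_1\approx |g_n|-(g_n^{-1}\cdot\zeta)_1$.

Now let $h_n\to\xi$ in $H$. Any subsequence has a further subsequence with $h_n^{-1}\to\xi^-$ in $H$, and with $h_n\to\eta$ and $h_n^{-1}\to\eta^-$ in $G$. Choose $b\ne\xi^-$ with $f(b)\ne\eta^-$. Then
$$f(\xi)=\lim f(h_nb)=\lim h_nf(b)=\eta .$$
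Hence $f$ is the CT map. ∎

Theorem C and the two lemmas already prove that $(\ast)$ is necessary in Theorem A, since $G$ is torsion-free there.

## 3. Retractions

For a mapping torus $G=H\rtimes\mathbb Z$, let $\chi:G\to\mathbb Z$ be the *height* homomorphism. We use generators of height $0$ or $\pm1$. A *line* is a coset $g\langle\psi\rangle$ with $\psi\notin H$. Inverses of lines, and their left and right translates, are again lines.

Call $(H,G)$ *tame* if for each $M$ there are a constant $K$ and a nondecreasing function $\Delta$ such that every $M$-Morse geodesic segment $\lambda$ of $H$ has a retraction $\rho:G\to\lambda$ with these properties:

- **(T1)** $d_H(\rho g,\rho g')\le K\,d_G(g,g')$.
- **(T2)** If $d_H(\rho g,\rho g')>K$, then $d_G(g,\lambda)\le\Delta(d_G(g,g'))$.
- **(T3)** For $\psi\notin H$, the diameter of $\rho(g\langle\psi\rangle)$ is bounded in terms of $M$ and $\psi$.

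Tameness does not depend on the chosen geometric models of $H$ and $G$. It persists when $\varphi$ is replaced by a power. Conditions (T1) and (T2) make sense for any $H\le G$, and are a variant of the superlinear divergence of [GS].

**Lemma 3.1.** *Conditions (T1) and (T2) imply that $\lambda$ is a Morse quasi-geodesic of $G$, with constants and gauge depending only on $K$ and $\Delta$.*

*Proof.* By (T1), $\lambda$ is a quasi-geodesic. Consider a $(k,k)$-quasi-geodesic edge path with endpoints on $\lambda$, and put $C=\lceil2kK\rceil$. Take a maximal subpath outside the $\Delta(C)$-neighbourhood of $\lambda$, of length $n$. Cut it into pieces of length at most $C$. By (T1) and (T2),
$$n/k-k\le K(n/C+1)+2(K+1)(\Delta(C)+1).$$
This bounds $n$. ∎

We will verify (T3) using the following observation.

**Lemma 3.2.** *Assume (T1) and (T2), and let $\psi\notin H$. If $n\mapsto\rho(g\psi^n)$ is a quasi-isometric embedding on an interval $I$, then $|I|$ is bounded in terms of its constants, $K$, $\Delta$ and $\psi$.*

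*Proof.* If $I$ is long, (T2) places every $g\psi^n$ with $n\in I$ near $\lambda\subset H$. These elements then have bounded height, while $\chi(\psi)\neq0$. ∎

## 4. Connected graphs

Let $H=A_\Gamma\lhd G$ be as in Theorem B.

**Proposition 4.1.** *If every Morse element of $H$ has virtually cyclic centraliser in $G$, then retractions satisfying (T1) and (T2) exist. If moreover $G=H\rtimes\mathbb Z$, the pair is tame.*

If $\Gamma$ is a join, $M$-Morse segments have bounded length and this is trivial. So assume that $\Gamma$ is not a join. We use the standard Cayley graph of $H$, which is a median graph.

### An invariant quasi-tree

Preorder the vertices of $\Gamma$ by $u\le v$ if $\operatorname{lk}u\subset\operatorname{st}v$. For a maximal equivalence class $[v]$, the normaliser of $A_{[v]}$ is
$$J_v=\langle[v]\cup\operatorname{lk}v\rangle=A_{[v]}\times A_{\operatorname{lk}v\setminus[v]}.$$
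Automorphisms of $H$ permute the conjugates of these subgroups $A_{[v]}$ [CV, §§2–3].

Let $X$ be the graph whose vertices are these conjugates, with two distinct ones adjacent when they commute. Then $G$ acts on $X$. Give the vertex $x=hA_{[v]}h^{-1}$ the *type* $[v]$ and the coset $C_x=hJ_v$. Fix a base vertex $o$ with $1\in C_o$.

Two vertices are adjacent exactly when their types are distinct and adjacent and their cosets meet. To see the nontrivial direction, note that if $gA_{[w]}g^{-1}$ commutes with $A_{[v]}$, then it lies in $J_v$. Applying the retraction $H\to J_v$ lets us take $g\in J_v$.

Replacing each vertex of a path in $\Gamma$ by a maximal vertex above it shows that the maximal classes span a connected graph. Each $J_v$ lies in a product of two star subgroups, and each star subgroup lies in a product of two of the $J_v$. Thus $X$ is connected and is $H$-equivariantly quasi-isometric to $H$ with the star metric.

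Consequently $X$ is a quasi-tree on which $H$ acts acylindrically [KK], and loxodromic elements of $H$ are Morse [Si2]. Also, $M$-Morse geodesics of $H$ map to uniform quasi-geodesics of $X$ [CH]. (The last result is stated for the contact graph, which is also quasi-isometric to the star metric.) Hyperplane carriers and the cosets $C_x$ have bounded images in $X$.

**Lemma 4.2.** *Given $M$ and $R$, there are $b$ and a finite set $\Phi\subset X$ with the following property. Suppose that $\lambda:[0,\ell]\to H$ is an $M$-Morse geodesic, $x$ is within $R$ of $\lambda[0,s-b]o$, and $y$ is within $R$ of $\lambda[s+b,\ell]o$. Then some geodesic from $x$ to $y$ meets $\lambda(s)\Phi$.*

*Proof.* Let $W_-,W,W_+$ be the hyperplanes crossed by $\lambda$ at times $s-a,s,s+a$. For large $a=a(M)$, they are disjoint and no hyperplane crosses two of them.

A short path from $x$ to $\lambda[0,s-b]o$ gives a connected chain of cosets. For large $b$, this chain misses the carrier of $W_-$. So $C_x$ lies in the halfspace of $W_-$ containing $\lambda(0)$. Similarly, $C_y$ lies in the halfspace of $W_+$ containing $\lambda(\ell)$. Call these the outer halfspaces.

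Choose $p\in C_x$ and $q\in C_y$. The map $m(z)=\operatorname{median}(p,q,z)$ sends each edge to a vertex or to an edge with the same label. It therefore sends each $C_u$ into a coset $C_{u'}$ of the same type. The map $u\mapsto u'$ preserves adjacency and fixes $x$ and $y$. Apply it to a geodesic from $x$ to $y$. We obtain a geodesic, one of whose cosets contains an edge dual to $W$ lying in the interval between $p$ and $q$.

Let $z$ be an endpoint of that edge. Let $z'$ be the endpoint, on the same side of $W$, of the edge of $\lambda$ dual to $W$. A hyperplane separating $z$ from $z'$ crosses $W$, so it misses both outer halfspaces. It must separate these halfspaces, because both $z$ and $z'$ lie on geodesics between them. It thus crosses $\lambda$ between $W_-$ and $W_+$. Hence $d_H(z,z')\le2a$.

Take $\Phi$ to be the set of vertices whose cosets meet the ball of radius $2a+1$ about $1$. ∎

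Let $\Sigma_i(x,y)$ be the set of vertices at distance $i$ from $x$ on geodesics from $x$ to $y$. These *slices* have diameter at most some constant $\delta$. They may be infinite, but the next lemma lets them play the role that tight geodesics play in curve graphs.

**Lemma 4.3.** *Given $M$ and $R$, there are $r$ and a finite family $\mathcal F$ of subsets of $X$ with the following property. If $x,y$ are within $R$ of the ends of $\lambda o$, where $\lambda$ is $M$-Morse, and $r\le i\le d(x,y)-r$, then $\Sigma_i(x,y)\in\lambda(s)\mathcal F$ for some $s$.*

*Proof.* By hyperbolicity, the slice lies in a ball $B=B(\lambda(s)o,R')$, where $R'=R'(M,R)\ge R$. Take $b$ and $\Phi$ from Lemma 4.2 for $(M,R')$. If $r$ is large, then $2b\le s\le\ell-2b$. For $u\in B$ we have
$$d(x,u)-i=\min_{z\in\lambda(s-b)\Phi}\big(d(x,z)-i+d(z,u)\big).$$
There is a similar formula for $d(y,u)-(d(x,y)-i)$, using $\lambda(s+b)\Phi$. The slice is the set of points of $B$ where both expressions vanish.

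The integers $d(x,z)-i$ and their counterparts for $y$ are bounded. Together with the word read by $\lambda$ on $[s-b,s+b]$, they determine $\lambda(s)^{-1}\Sigma_i(x,y)$. ∎

**Lemma 4.4.** *Assume the hypothesis of Proposition 4.1. Given $M$ and $R$, there is $L$ such that for $h\in H^{(M)}$ with $|h|_H\ge L$, the set*
$$S=\{g\in G: d(o,go)\le R,\ d(ho,gho)\le R\}$$
*is finite.*

*Proof.* Put $\Sigma_i=\Sigma_i(o,ho)$ for $r\le i\le d(o,ho)-r$. By Lemma 4.3, the tuple $(g\Sigma_i)_i$ takes finitely many values as $g$ ranges over $S$. It therefore suffices to show that $N=\bigcap_i\operatorname{Stab}_G(\Sigma_i)$ is finite.

Since $H$ is torsion-free and acts acylindrically, we can fix $k\gg\delta$ so that each ordered pair $(\Sigma_i,\Sigma_{i+k})$ has trivial stabiliser in $H$. By Lemma 4.3, the number of $H$-orbits of these pairs is bounded independently of $h$. So for large $L$ there are $i$, $j\ge i+k$ and $c\in H$ with
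$$c(\Sigma_i,\Sigma_{i+k})=(\Sigma_j,\Sigma_{j+k}).$$

For $u\in\Sigma_i$ we have $d(u,cu)\ge k$. The geodesic $[cu,c^2u]$ passes near $\Sigma_{j+k}$, so $(u\cdot c^2u)_{cu}$ is bounded in terms of the hyperbolicity constant. Thus $c$ is loxodromic, and hence Morse in $H$.

For $g\in N$, the element $c^{-1}gcg^{-1}$ lies in $H$ and stabilises $(\Sigma_i,\Sigma_{i+k})$. It is therefore trivial. So $N$ lies in the centraliser of $c$, in which $\langle c\rangle$ has finite index. As $N$ has bounded orbits, it is finite. ∎

*Proof of Proposition 4.1.* Choose $\rho(g)\in\lambda$ with $\rho(g)o$ nearest to $go$, taking $\rho$ to be the identity on $\lambda$. Hyperbolicity gives (T1).

In a quasi-tree, every path passes near each point of a geodesic with the same endpoints [Ma]. So there is $R=R(M)$ such that, for any $L$, the following holds once $\rho g$ and $\rho g'$ are far enough apart. The geodesic $[g,g']_G$ contains points $g_1,g_2$ such that $g_1o$ and $g_2o$ are within $R$ of $\lambda(s)o$ and $\lambda(s+L)o$ respectively, for some $s$.

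Take $L$ from Lemma 4.4 for $2R$ and a gauge valid for all subsegments of $\lambda$. Translate so that $\lambda(s)=1$. Given a bound on $d_G(g,g')$, there are finitely many possibilities for $h=\lambda(s+L)$ and for $g_1^{-1}g_2$. If $g_1$ and $\tilde g_1$ have the same such data, then $\tilde g_1g_1^{-1}$ moves both $o$ and $ho$ by at most $2R$. Hence there are finitely many possibilities for $g_1$. This proves (T2).

An isometry $\psi$ of a quasi-tree is elliptic or loxodromic [Ma]. In the elliptic case (T3) is immediate. In the loxodromic case, $n\mapsto\rho(g\psi^n)$ is coarsely constant on two rays and is a uniform quasi-isometric embedding on the interval between them. Lemma 3.2 gives (T3). ∎

*Proof of Theorem B.* Lemma 2.2 gives (1)⇒(2). A Morse element generates a finite-index subgroup of its centraliser [DMS], which gives (2)⇒(3). Proposition 4.1 and Lemma 3.1 give (3)⇒(4).

Under (4), a uniformly Morse $H$-geodesic is at bounded Hausdorff distance from a $G$-geodesic with the same endpoints. This gives (CT1), (CT2) and injectivity. The last assertion holds because the centraliser of $h$ contains an element of height $n$ exactly when $\varphi^n$ fixes the conjugacy class of $h$. ∎

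## 5. Free products

In this section and the next, $G=H\rtimes_\varphi\mathbb Z$.

**Proposition 5.1.** *Let $G$ act cocompactly and without inversions on a tree $T$, with $\chi$ mapping each edge stabiliser isomorphically onto $\mathbb Z$. Suppose that all vertex pairs $(H_v,G_v)$ are finitely generated and tame. Suppose also that no element of $G\setminus H$ commutes with an element of $H$ that is hyperbolic on $T$. Then $(H,G)$ is tame.*

*Proof.* The groups $H$ and $G$ have the same edge orbits, and $H$ acts freely on edges. There is $k$ such that every segment of length at least $k$ contains coherently oriented edges $e$ and $he$, with $h\in H$ hyperbolic. If $g$ fixes the segment, then $h^{-1}ghg^{-1}\in H$ fixes $e$ and so is trivial. By hypothesis $g\in H$, so $g=1$. Thus such segments have trivial pointwise stabiliser.

Model $G$ by a tree of Cayley graphs $V_v$ of the vertex groups. Over each edge of $T$ there is one edge at each height. The ends of these edges form an *edge line* in each adjacent vertex space. The height-zero subgraph is a model for $H$.

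Define a uniformly Lipschitz retraction $r_v$ onto $V_v$ by sending each complementary branch to its edge line, preserving height.

An $M$-Morse geodesic in the model for $H$ has the form $\lambda=\lambda_0e_1\lambda_1\cdots e_m\lambda_m$. Here $v_0,\dots,v_m$ is a geodesic of $T$, and $\lambda_i$ is uniformly Morse in the height-zero part of $V_{v_i}$. Let $\rho_i:V_{v_i}\to\lambda_i$ be given by tameness, and write $\bar\rho_i=\rho_ir_{v_i}$. Set $\rho(z)=\bar\rho_i(z)$, where $v_i$ is the vertex of this geodesic nearest to the image of $z$ in $T$. Call $i$ the *index* of $z$.

By (T3) for the vertex pairs, $\bar\rho_i$ maps each branch off $V_{v_i}$ to a bounded set. This gives (T1).

For (T2), suppose that $d(z,z')\le C$, that $\rho z$ and $\rho z'$ are far apart, and that the indices are $i\le j$.

- Suppose $j-i>k$. Then $z$ is within $C$ of the edge lines over $e_{i+1}$ and $e_j$. By (T1), up to the action of $H$ there are finitely many possibilities, depending on $C$, for the part of $\lambda$ between these edges. The two edge stabilisers intersect trivially, so the $C$-neighbourhoods of their lines have finite intersection. This bounds $d(z,\lambda)$ in terms of $C$.
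- Suppose $j-i\le k$. Then $\bar\rho_lz$ and $\bar\rho_lz'$ are far apart for some $l\in[i,j]$. By (T2) for $\rho_l$, the distance from $r_{v_l}z$ to $\lambda_l$ is bounded in terms of $C$. The points $z,z'$ do not lie in a single branch off $V_{v_l}$, so $d(z,V_{v_l})\le C$. Hence $d(z,r_{v_l}z)$ is also bounded in terms of $C$.

For (T3), first let $\psi$ be elliptic on $T$. Then $g\langle\psi\rangle$ is near a line in one vertex space. That line is either in some $V_{v_i}$ or in a single side branch, and its image is bounded in both cases.

If $\psi$ is hyperbolic, the points $g\psi^n$ lie in at most two side branches, except for $n$ in an interval on which the index progresses linearly. Lemma 3.2 bounds the length of this interval. ∎

We now need the following result of Dahmani and Li. Let $H=B_1*\dots*B_k*F_r$, where $\varphi$ preserves the conjugacy class of each $B_j$. This free factor system is *sporadic* if $(k,r)$ is $(2,0)$ or $(1,1)$. The automorphism is *fully irreducible* if no nonzero power preserves a strictly larger proper free factor system.

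> **Theorem** ([DL, §1.5 and §2]; see also [Ho] for the rank bound). Suppose that $k+r\ge2$, the system is not sporadic, and $\varphi$ is fully irreducible. The maximal subgroups growing polynomially on the Bass–Serre tree form, up to conjugacy, a finite malnormal family $Q_1,\dots,Q_s$. The group $H$ is hyperbolic relative to the $Q_i$, and $G$ is hyperbolic relative to their mapping tori. Each $Q_i$ is a free product of $k'$ conjugates of the $B_j$ and a free group of rank $r'$, with $k'+r'<k+r$.

The next induction follows the scheme of Dahmani and Krishna [DK].

**Proposition 5.2.** *Let $H=A_\Gamma$, and suppose that no nonzero power of $\varphi$ fixes a Morse conjugacy class. After replacing $\varphi$ by a power, there is a finite, possibly empty, family of subgroups $\hat P_j\le G$ such that:*

- *$\chi(\hat P_j)=\mathbb Z$, and $P_j=\hat P_j\cap H$ is nontrivial and finitely generated;*
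- *each pair $(P_j,\hat P_j)$ is tame;*
- *$H$ is hyperbolic relative to the $P_j$, and $G$ is hyperbolic relative to the $\hat P_j$.*

*Proof.* Induct on the number of components of $\Gamma$. The hypothesis excludes $H=\mathbb Z$. If $\Gamma$ is connected, take $\hat P_1=G$ and use Proposition 4.1.

Otherwise, choose a maximal proper free factor system that is invariant under a power of $\varphi$ and carries the one-ended Grushko factors. Pass to a power preserving each conjugacy class. The $B_j$ are RAAGs with fewer components. Morse elements of a peripheral subgroup, such as a free factor, are Morse in $H$. So the hypothesis passes to such subgroups.

In the non-sporadic case, apply the theorem above. By malnormality, each $B_j$ occurs at most once in $Q_i$. Thus $Q_i$ is a RAAG with fewer components. Apply induction to the $Q_i$, and use transitivity of relative hyperbolicity [DS].

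In the sporadic case, the one-edge Bass–Serre tree is $\varphi$-invariant. After passing to a power, $G$ splits as $G_1*_CG_2$ or $G_1*_C$, where $C$ is generated by an element of height one. Apply induction to the vertex groups. An image of $C$ that is not parabolic is maximal cyclic, so we may add it as a peripheral subgroup, with trivial fibre [Os]. The two images of $C$ now lie in peripheral subgroups $\hat P$ and $\hat P'$.

By Dahmani's combination theorem [Da], $G$ is hyperbolic relative to the other peripheral subgroups together with one new subgroup $\hat Q$. There are three cases.

- For an amalgam, $\hat Q=\hat P*_C\hat P'$ and $G=G_1*_{\hat P}\hat Q*_{\hat P'}G_2$.
- For an HNN extension with $\hat P,\hat P'$ conjugate in $G_1$, we have $\hat Q=\hat P*_C$ and $G=G_1*_{\hat P}\hat Q$.
- For the other HNN extensions, $\hat Q=\hat P*_C\hat P'$, and $G$ is the HNN extension of $G_1*_{\hat P}\hat Q$ identifying the two copies of $\hat P'$.

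The same decompositions of the fibres give the corresponding relatively hyperbolic structure on $H$. Elements of $H$ that are hyperbolic in a free splitting are Morse, so Proposition 5.1 shows that $(\hat Q\cap H,\hat Q)$ is tame. Finally, discard the peripheral subgroups with trivial fibre, which are cyclic. ∎

## 6. Proof of Theorem A

Assume $(\ast)$. Every Morse element of $H$ is then Morse in $G$, so no Morse conjugacy class is periodic. Passing to a power of $\varphi$ preserves $(\ast)$ and does not change $\partial_*G$. We may therefore assume the conclusion of Proposition 5.2. If some $P_j=H$, Lemma 3.1 gives (CT1) and (CT2). So assume that all $P_j$ are proper.

### 6.1. Setup

Let $\bar H=H\cup\partial H$ and $\bar G=G\cup\partial G$ be the Bowditch compactifications, with fixed compatible metrics. Write $\bar d$ for the metric on $\bar H$. Limits in this section are taken in these compactifications unless stated otherwise.

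The cosets of $H$ make $G$ a line of relatively hyperbolic spaces, glued by quasi-isometries that preserve peripheral cosets. Moreover, $G$ is hyperbolic relative to the resulting lines of peripheral cosets. By the main theorem of [MP], the inclusion extends to a continuous map $\iota:\bar H\to\bar G$. On $\partial H$ this map is $G$-equivariant.

The peripheral cosets $Y$ of $G$ correspond bijectively to the peripheral cosets $Y\cap H$ of $H$. Denote their parabolic points by $p_Y\in\partial H$ and $q_Y=\iota(p_Y)\in\partial G$. Choose equivariant families of projections
$$\pi_Y:\bar G\setminus\{q_Y\}\to Y,\qquad \nu_Y:\bar H\setminus\{p_Y\}\to Y\cap H$$
that coarsely extend nearest-point projection. A set has finite image exactly when it is relatively compact in the domain. For $y\in\partial H$, we abbreviate $\pi_Y(\iota y)$ to $\pi_Y(y)$.

We use the following standard facts, stated for $G$ and valid also for $H$ [Bo, DS, GP, Hr, Si1]. All bounds are independent of the cosets.

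- **(R1)** The map $\pi_Y$ is coarsely Lipschitz on $G$. For $Y'\ne Y$, the set $\pi_Y(Y'\cup\{q_{Y'}\})$ has bounded diameter. So does the image of a small neighbourhood of any point other than $q_Y$. If the $Y_k$ are distinct and $q_{Y_k}\to z$, then a compact set missing $z$ has $\pi_{Y_k}$-image of bounded diameter for large $k$.
- **(R2)** The cosets $Y$ are undistorted and Morse. A quasi-geodesic whose endpoints have distant projections passes near both projections. A quasi-geodesic ending near $Y$ passes near the projection of its starting point.
- **(R3)** Uniform quasi-geodesics far from $1$ have small diameter in $\bar G$. Suppose $x_n,y_n\to z\in\partial G$ and the geodesics $[x_n,y_n]$ meet a fixed ball. Then $z=q_Y$ for some $Y$, and along a subsequence the ball is met by subsegments with endpoints near $\pi_Yx_n$ and $\pi_Yy_n$.
- **(R4)** A family of pairs $(x,y)$ is uniformly Morse if and only if the pairs $(\pi_Yx,\pi_Yy)$, over all $Y$, are uniformly Morse.

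The forward direction of (R4) follows from (R2). For the converse, any quasi-geodesic from $x$ to $y$ passes near the transition points of $[x,y]$. It also fellow-travels each peripheral subsegment of $[x,y]$, because that subsegment is Morse.

Say that $g\in G$ *separates* $a,b\in\partial H$ if $\bar d(g^{-1}a,g^{-1}b)>\varepsilon$. Every bi-infinite geodesic in the cusped space meets the Cayley graph. We can therefore fix $\varepsilon>0$ so that any two distinct points are separated by an element of $H$. We also arrange that $\nu_Y(b)$ separates $a,b$ whenever $\nu_Y(a)$ and $\nu_Y(b)$ are far apart.

Fix one pair $P\le\hat P$ and an element $t\in\hat P$ of height one. Omit the subscript $Y$ when $Y=\hat P$. Put
$$\Omega=\partial H\setminus\{p\},\qquad Z=\Omega\cap\iota^{-1}(q),\qquad \Omega_0=\Omega\setminus Z.$$
Points of $Z$ are conical, since $\iota$ is injective on parabolic points. For $x\in H\setminus P$, we have $xp\in\Omega_0$, $\pi(xp)\approx\pi(x)$ and $\nu(xp)\approx\nu(x)$. If $x$ tends to a conical point, then $xp$ tends to the same point.

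The group $P$ acts freely, properly and cocompactly on $\Omega$. Define
$$d_P(a,b)=\sup_{u\in P}\bar d(ua,ub).$$
The $P$-translates of a compact subset of $\Omega$ shrink to $p$, so $d_P$ is a compatible $P$-invariant metric on $\Omega$. By cocompactness, $t^{\pm1}$ are uniformly continuous for it.

For $y\in\Omega_0$,
$$|\chi\pi(y)|\to\infty\quad\Longleftrightarrow\quad d_P(y,Z)\to0.\tag{1}$$
Indeed, both boundedness of $\chi\pi$ and a positive lower bound on $d_P(\cdot,Z)$ characterise the sets covered by the $P$-translates of a compact subset of $\Omega_0$.

Two elements of $H$ close to $\xi\in Z$ are joined by a relative geodesic whose vertices are all close to $\xi$. By (R1), $\pi$ moves boundedly between consecutive vertices. So by (1), as $x\to\xi$, the height $\chi\pi(x)$ tends either to $+\infty$ or to $-\infty$. By (R1), the limit is the same along $\Omega_0$. This sign partitions $Z$ into relatively open, closed, $\hat P$-invariant sets $Z^+$ and $Z^-$. Replacing $\chi$ by $-\chi$ exchanges them, so we argue only for $Z^+$.

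### 6.2. The fibre over a parabolic point

A *section* is a map $\sigma:\mathbb Z\to G$ with $\chi\sigma(n)=n$. A $\kappa$-Lipschitz section is a quasi-geodesic, and
$$|\sigma(n)|\ge\max\{|n|,\ |\sigma(0)|-\kappa|n|\}.\tag{2}$$
In particular, if $\sigma(0)$ is far from $1$, so is all of $\sigma$.

The next lemma is a boundary version of Mitra's ladder argument. See [BHLM] for related finiteness results for hyperbolic spaces.

**Lemma 6.1.** *If $x\in H$ separates $a,b\in Z\cup\{p\}$, then there is a uniformly Lipschitz section $\sigma$ with $\sigma(0)=x$, all of whose values separate $a,b$. It satisfies $\sigma(\chi\pi x)\approx\pi x$.*

*Proof.* The pairs at distance at least $\varepsilon$ form a compact set. Each such pair is separated by an element of height $1$, and separation is an open condition. So finitely many elements of height $1$ suffice, and likewise for height $-1$. Build $\sigma$ inductively using these elements as steps.

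Put $w=\pi x$ and $x'=w^{-1}\sigma(\chi w)\in H$. The element $x'$ separates $w^{-1}a$ and $w^{-1}b$, both of which map to $q$. Suppose $|x'|$ is large. By the convergence property, $x'$ is close in $\bar H$ to one of these two points. Hence $x'$ is close to $q$ in $\bar G$.

By (2) and (R3), the whole path $w^{-1}\sigma$ is then close to $q$. But this path contains $w^{-1}x\in\pi^{-1}(1)$, and the closure of $\pi^{-1}(1)$ misses $q$. Therefore $|x'|$ is bounded. ∎

**Lemma 6.2.** *The quotient $Z/P$ is finite.*

*Proof.* If distinct $a,b\in Z^+$ are sufficiently $d_P$-close, then every $x\in H$ separating them has $\chi\pi x>0$. Otherwise, translate a sequence of counterexamples by $P$ so that $a_i,b_i\to\xi\in Z^+$. The convergence property gives $x_i\to\xi$, a contradiction.

By Lemma 6.1, $w=\pi x$ is near an element separating $a,b$. So $\bar d(w^{-1}a,w^{-1}b)\ge\varepsilon'$ for a uniform $\varepsilon'>0$. Hence
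$$d_P(t^{-n}a,t^{-n}b)\ge\varepsilon',\qquad n=\chi(w)>0.$$

Distinct points of a $P$-orbit are uniformly far apart, and $t^{-1}$ is uniformly continuous. It follows that $t^{-1}$ induces a positively expansive homeomorphism of the compact metric space $Z^+/P$. Any compact metric space with such a homeomorphism is finite, by Schwartzman's theorem (see [CK]). ∎

**Lemma 6.3.** *Each $\xi\in Z^+$ is fixed by some $\psi\in\hat P$ of positive height. There are a compact neighbourhood $B\subset\Omega$ of $\xi$, with $B\cap Z=\{\xi\}$, and a compact set $C\subset\Omega_0$, such that each $y\in B\setminus\{\xi\}$ has an integer $k(y)\ge0$ with*
$$\psi^{-j}y\in B\quad(0\le j\le k(y)),\qquad \psi^{-k(y)}y\in C.$$
*In particular, $\pi(y)\approx\psi^{k(y)}$, and $k(y)\to\infty$ as $y\to\xi$.*

*Proof.* Lemma 6.2 provides $\psi$ and shows that $Z$ is uniformly discrete. Choose $\delta$ so that the closed $\delta$-balls about points of $Z$ are compact and disjoint, and let $B$ be the one about $\xi$. Shrink $\delta$ so that $\psi^{-1}B$ meets no other such ball and $\chi\pi>0$ on $B\setminus\{\xi\}$. By (1), there is $N\ge0$ such that every point with $\chi\pi>N$ lies in one of the balls.

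Let $k(y)$ be the largest $k\ge0$ with $\chi\pi(y)-k\chi(\psi)>N$, or $0$ if there is none. By induction, $\psi^{-j}y\in B$ for $j\le k(y)$. The last of these points lies in
$$\{z\in B\setminus\{\xi\}:0<\chi\pi z\le N+\chi(\psi)\}.$$
By (1), this set is relatively compact in $\Omega_0$. ∎

### 6.3. Long excursions produce Morse fixed points

Let $D=\Omega\cap\nu^{-1}(1)$. For $y\in\Omega$, let $\tau^y(n)$ be the unique $g\in\hat P$ of height $n$ with $y\in gD$. Equivalently, $\tau^y(n)=g\,\nu_{g^{-1}\hat P}(g^{-1}y)$ for any $g\in G$ of height $n$.

Properness of the $P$-action shows that $\tau^y$ is a $\kappa$-Lipschitz section, with $\kappa$ uniform. For $y\in\Omega_0$,
$$\tau^y(0)=\nu(y),\qquad \tau^y(\chi\pi y)\approx\pi(y).\tag{3}$$
The second relation holds because $\pi(y)^{-1}y$ lies in a fixed compact subset of $\Omega_0$.

The closure of $D$ meets $Z$ in a finite set. By Lemma 6.3, $\pi(D\setminus Z)^{-1}$ is therefore contained in a finite union $E$ of lines of $\hat P$. By equivariance,
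$$\tau^y(\mathbb Z)\subset\pi(y)E\qquad(y\in\Omega_0).\tag{4}$$

**Lemma 6.4.** *Given $M$ and $c$, there is $A$ with the following property. Let $Y$ be a peripheral coset, and let $y,y'\in\partial H\setminus\iota^{-1}(q_Y)$ satisfy*
$$d(\pi_Yy,\pi_Yy')\le c,\qquad \chi\pi_Y(y)\ge-c.$$
*Suppose that, for some $g\in G$ with $\chi(g)\ge0$, the pair $(\nu_{gY}(gy),\nu_{gY}(gy'))$ is $M$-Morse in $H$. Then $d(\nu_Yy,\nu_Yy')\le A$.*

*Proof.* There are finitely many peripheral types. Translating by $g$ and then by an element of $H$, we may therefore work in $\hat P$. Put $w=\pi y$ and $\theta(k)=d(\tau^y(k),\tau^{y'}(k))$. The pair at height $0$ is now $M$-Morse, and we must bound $\theta(n)$ for $0\le n\le\chi(w)+c$.

Enlarge $E$, depending on $c$, so that by (4) both sections lie in $wE$. Use tameness of $(P,\hat P)$ to retract $\hat P$ onto a $P$-geodesic from $\tau^y(0)$ to $\tau^{y'}(0)$. By (T1) and (T3), the image of $wE$ has bounded diameter. This image contains both endpoints, so $\theta(0)\le A_0$ for some $A_0=A_0(M,c)$.

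Two lines either are at finite Hausdorff distance or have only finitely many pairs of points within any given distance. Increase $A_0$ so that it bounds the distance between points of equal height on any two lines of $E$ of the first kind. There is then $N$ such that
$$\theta(k)\notin(A_0,A_0+2\kappa]\quad\text{whenever }|k-\chi(w)|>N.$$

Since $\theta$ changes by at most $2\kappa$ at each step, $\theta(n)\le A_0$ for $0\le n<\chi(w)-N$. For the remaining $n$, we have $|n-\chi(w)|\le N+c$, and points of $wE$ at these heights are near $w$. ∎

For $\xi\in Z$, take $\psi$, $B$ and $C$ from Lemma 6.3. Choose an open neighbourhood $U_\xi\subset\bar H$ of $\xi$ such that $xp\in B$ for all $x\in U_\xi\cap H$.

**Lemma 6.5.** *Suppose there are pairs $x_i,x_i'\in U_\xi\cap H$, uniformly Morse in $H$, with $d(\pi x_i,\pi x_i')\to\infty$. Then $\psi$ fixes a point of $\partial_*H$.*

*Proof.* Put $a_i=k(x_ip)$. After exchanging points if necessary, $k(x_i'p)-a_i\to\infty$. By Lemma 6.3 and (1),
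$$z_i:=\psi^{-a_i}x_ip\in C,\qquad z_i':=\psi^{-a_i}x_i'p\to\xi.$$

We claim that $d(\nu_Yp,\nu_Y\xi)$ is bounded over all $Y\ne\hat P$. Suppose instead that it tends to infinity along distinct cosets $Y_k$. Their horoballs meet the geodesic from $p$ to $\xi$, so they converge to $\xi$. Fix $Y=Y_k$ with $k$ large.

The set $C\cup\{p\}$ is compact and misses $\xi$. The set $\iota(C)\cup\{1\}$ is compact and misses $q$. Thus, for sufficiently large $i$, (R1) gives
$$\nu_Yz_i\approx\nu_Yp,\qquad \nu_Yz_i'\approx\nu_Y\xi,\qquad \pi_Yz_i\approx\pi_Yq\approx\pi_Yz_i',$$
with bounds independent of $k$ and $i$.

The element $x=\nu_Y\xi$ separates $p,\xi$ and is close to $\xi$, so $\chi\pi x>0$. Lemma 6.1 gives a uniform quasi-geodesic of nonnegative height from $x\in Y$ to a point near $\hat P$. By (R2), it passes near $\pi_Yq$. Hence $\chi\pi_Yq$ is bounded below, independently of $k$.

Finally, let $g=\psi^{a_i}$. The points $\nu_{gY}(gz_i)$ and $\nu_{gY}(gz_i')$ are near $\nu_{gY}x_i$ and $\nu_{gY}x_i'$. By (R4), they form a uniformly Morse pair. Lemma 6.4 now bounds $d(\nu_Yp,\nu_Y\xi)$ independently of $k$. This contradiction proves the claim.

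By the claim and (R4), the vertices of a relative geodesic ray from $1$ to $\xi$ form a weakly Morse set. So a Morse ray converges to $\xi$. Since $\xi$ is conical, (R3) shows that all such rays define the same point of $\partial_*H$. As $\psi$ fixes $\xi$, it fixes this point. ∎

### 6.4. Verification of (CT1)

Let $\lambda$ be an $M$-Morse geodesic of $H$. By (R4) and translation by $H$, it suffices to show that the $\pi$-images of its endpoints form a uniformly Morse pair.

Cut $\lambda$ at its first and last points in a suitable fixed neighbourhood of $P$, if there are any. By (R2), this gives at most three pieces. Each piece has both endpoints near $P$, or has $\nu$-image of bounded diameter. By the triangle property, we can treat the pieces separately. Pieces of the first kind are handled by tameness and Lemma 3.1.

After translation by $P$, a piece of the second kind lies in a fixed compact set $L\subset\bar H\setminus\{p\}$. The set $L\cap Z$ is finite. Choose the neighbourhoods $U_\xi$, for $\xi\in L\cap Z$, with disjoint closures.

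The map $\pi$ is bounded on $L\setminus\bigcup U_\xi$, and only finitely many edges of the Cayley graph join different sets $U_\xi$. So $\pi$ is bounded wherever the piece leaves one of these sets. It therefore suffices to treat a subsegment contained in a single $U_\xi$. Let $\psi$ be the corresponding element.

- If $\psi$ is Morse in $G$, both projections are near $\langle\psi\rangle$ by Lemma 6.3. They form a uniformly Morse pair.
- If $\psi$ is not Morse, then by $(\ast)$ it fixes no point of $\partial_*H$. By Lemma 6.5, the projections are a bounded distance apart.

This proves (CT1).

### 6.5. Verification of (CT2)

Let $x_n,y_n$ have the same limit in $\partial_*H$, and suppose that $[x_n,y_n]_G$ meets a fixed ball along a subsequence. By (R3) in $H$, we may assume that both sequences converge in $\bar H$ to one point $\zeta$.

By (R3) in $G$, after translation we have $\iota(\zeta)=q$. By (CT1), the geodesics $[\pi x_n,\pi y_n]_G$ are uniformly Morse and also meet a fixed ball. There are two cases.

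*Case $\zeta\in Z$.* Lemma 6.3 gives $\pi x_n\approx\psi^{k_n}$ and $\pi y_n\approx\psi^{l_n}$, with $k_n,l_n\to\infty$. The Morse geodesic between these points stays near the corresponding segment of the quasi-geodesic $\langle\psi\rangle$. It therefore leaves every ball, a contradiction.

*Case $\zeta=p$.* The points $u_n=\nu x_n$ and $v_n=\nu y_n$ tend to infinity. By (R2), they are near $[1,x_n]_H$ and $[1,y_n]_H$ respectively, so they have the same limit in $\partial_*H$. Thus $[u_n,v_n]_H$ leaves every ball. By tameness, so does $[u_n,v_n]_G$.

If $x_n\in P$, then $u_n\approx\pi x_n$. Otherwise, by (3), the section $\tau^{x_np}$ joins these two points up to bounded error. By (2), these sections leave every ball. The geodesics $[u_n,\pi x_n]_G$ are uniformly Morse by (CT1) and (R4), so they also leave every ball. The same holds for $[v_n,\pi y_n]_G$.

Slimness of Morse quadrilaterals now shows that $[\pi x_n,\pi y_n]_G$ leaves every ball, again a contradiction.

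This proves (CT2), and Lemma 2.1 completes the proof of Theorem A. ∎

## 7. Proof of Corollary D

**(1)** Let $H=\langle a,b,c,d\mid[a,b],[b,c],[c,d]\rangle$. Consider the conjugacy classes of the elements
$$a^ic^ja^{-i}\,d^kb^ld^{-k},\qquad i,j,k,l\in\{\pm1\}.$$
These words are cyclically reduced and have full support, so they are Morse [BC].

By Laurence's theorem [La], $\operatorname{Aut}(H)$ is generated by inner automorphisms, inversions, the flip of the path, and the transvections $a\mapsto ab$, $a\mapsto ac$, $d\mapsto dc$, $d\mapsto db$. Inversions and the flip permute the classes above. Each transvection fixes every class. For example, $a\mapsto ac$ fixes the word when $i=1$ and conjugates it by $c$ when $i=-1$.

Each class therefore has finite orbit under $\operatorname{Aut}(H)$. If $H\lhd G$ has infinite index, the centraliser of such a word has infinite image in $G/H$. Condition (3) of Theorem B fails.

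For the automorphism $a\mapsto ab$ used in [CCGSZ], the failure can be seen directly. The stable letter commutes with the Morse element $aca^{-1}d$, which is hyperbolic on the Bass–Serre tree used there. So that action is not acylindrical, contrary to Lemma 4.2's successor, [CCGSZ, Lemma 4.3].

**(2)** Let $\Lambda$ be any connected finite graph that is neither a point nor a join. Let $A$ be the graph product of copies of $\mathbb Z^2$ over $\Lambda$. This is a one-ended RAAG with nonempty Morse boundary. Let $\beta$ act on every vertex group by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Then $A$ is exponentially distorted in $\hat A=A\rtimes_\beta\langle t\rangle$.

A conjugacy class in a graph product determines the multiset of syllables of a cyclically reduced representative. The matrix has no nonzero periodic vector, so $\beta$ has no nontrivial periodic conjugacy class. Theorem B gives an injective CT map.

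**(3)** The group $\hat A$ is acylindrically hyperbolic [Ge]. In a non-elementary acylindrical action, the infinite normal subgroup $A$ is also non-elementary. So it contains a loxodromic element $h$ with $th^+\ne h^-$. For large $n$, the element $s=h^nt$ is loxodromic, hence Morse [Si2].

Let $\alpha$ be an atoroidal automorphism of $F_3$, so that $F_3\rtimes_\alpha\mathbb Z$ is hyperbolic [Br]. Let $H=F_3*A$, and let $\varphi$ act by $\alpha$ on $F_3$ and by conjugation by $s$ on $A$. Then
$$G=(F_3\rtimes_\alpha\langle s\rangle)*_{\langle s\rangle}\hat A$$
is hyperbolic relative to $\hat A$ [Da].

Up to conjugacy, a nontrivial non-Morse element $g\in G$ is a non-Morse element of $\hat A$. Since $s$ is Morse, $g$ fixes no edge of the Bass–Serre tree. It thus fixes exactly one vertex and no end. Every point of $\partial_*H$ equivariantly determines a vertex or an end of this tree, so a fixed point of $g$ would lie in $\partial_*A$. This is impossible by part (2) and Theorem A applied to $A$. Hence $(\ast)$ holds, and the CT map exists.

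Mitra's map $\partial F_3\to\partial(F_3\rtimes_\alpha\mathbb Z)$ sends a Cantor set onto a connected space, so it identifies two points. The subgroup $F_3\rtimes_\alpha\mathbb Z$ is a retract of $G$, hence undistorted. Our CT map therefore identifies the same two points. ∎
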